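\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{\Large \textbf{Virtual biquandle homology and the reduction of\\ virtual Yang-Baxter cocycle invariants}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a single cohomology theory whose 2-cocycles are the compatible
pairs of classical and virtual weights of Ceniceros and Nelson, allowing any
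abelian coefficient group and binary operations at virtual crossings. We use
it to prove that every resulting link invariant is an ordinary cocycle
invariant of a twisted biquandle on the same set. For virtual biquandles we
determine exactly which part of the ordinary invariant is obtained, and we
show that the whole is strictly stronger. With rational coefficients, the
weights at virtual crossings can always be removed by a closed formula.
\end{abstract}

\textsc{Keywords:} Virtual biquandles, virtual pairs, Yang-Baxter cohomology,
cocycle invariants

\textsc{2020 MSC:} 57K12, 16T25, 18G35

\section{\large \textbf{Introduction}}

In \cite{CES}, a 2-cocycle of a finite biquandle is turned into a link
invariant by adding its values over the classical crossings of each colored
diagram. In \cite{CN}, Ceniceros and Nelson let the virtual crossings
contribute as well. Their colors come from a \textit{virtual biquandle}
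\cite{KM}, which is a biquandle with an automorphism $S$, and their weights
are rational cocycles from two different cohomology theories, tied together by
a compatibility equation. They ask whether one theory lies behind the two,
whether other counting rules lead to other invariants, and what happens when
$S$ is replaced by binary operations.

In \cite{FG}, Farinati and Garc\'ia Galofre define cocycle invariants,
including noncommutative ones, for the binary structures, which they call
\textit{virtual pairs}. In \cite{BCN}, virtual weights in arbitrary abelian
groups are used to build quiver invariants. In the opposite direction, Nikonov
\cite{Ni} and Elhamdadi and Singh \cite{ES} show that colorings by a virtual
biquandle correspond to colorings by an ordinary, twisted biquandle. These two
results are the closest to ours. They treat colorings without weights, and
only the unary operation $S$; Nikonov asks whether a twist exists in the binary
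case.

In this paper we attach to every virtual pair $X$ an ordinary biquandle $\tX$
with the same colorings (theorem \ref{thm:twist}), and we prove the following.
\begin{itemize}
\item There is one chain complex, receiving maps from both complexes of
\cite{CN}, whose 2-cocycles are exactly the compatible pairs of weights.
Cohomologous cocycles give equal invariants (theorem \ref{thm:unify}). For
finite $X$ we express its rational homology in all degrees through that of
$\tX$ (theorem \ref{thm:allrat}).
\item For every abelian coefficient group, each virtual cocycle invariant of
$X$ equals an ordinary cocycle invariant of $\tX$. This is the main result
(theorem \ref{thm:main}). Thus one invariant $\Psi$, a multiset in $H_2(\tX)$,
determines them all.
\item For a virtual biquandle, the virtual cocycle invariants carry exactly
the information in $\Psi$ modulo $(1-S)H_2(\tX)$ (theorem \ref{thm:S}). This can
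be strictly less than $\Psi$, even for classical knots (example \ref{ex:strict}).
\item Every invariant of \cite{CN} is also obtained with virtual cocycle zero,
from a classical cocycle given by a closed formula (corollary \ref{cor:CN}).
\item The noncommutative invariants of \cite{FG} can likewise be computed from
$\tX$ and the classical crossings alone (theorem \ref{thm:nc}).
\end{itemize}

The change of variables that we use is the one introduced for involutive
solutions of the Yang-Baxter equation in \cite{ESS}, and called the
\textit{guitar map} in \cite{LV}. It also underlies the comparison of
biquandle and quandle invariants of classical links in \cite{IT}. It does not
by itself remove the weights at virtual crossings; for that we need the
homology computation in proposition \ref{prop:key}.

Section 2 fixes conventions for virtual braids, and section 3 constructs
$\tX$. Section 4 reviews Yang-Baxter cohomology and Boltzmann weights. The new
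complex appears in section 5 and the reduction theorems in section 6. Section 7
contains examples, and section 8 lists some open questions.

\section{\large \textbf{Virtual links and virtual braids}}

An oriented \textit{virtual link} \cite{K} is a class of planar diagrams with
classical and virtual crossings under the Reidemeister moves I, II, III, their
virtual versions vI, vII, vIII, and the mixed move v.

A \textit{virtual braid word} on $n$ strands is a word in the positive
crossings $\sigma_i$, the negative crossings $\sigma_i^{-1}$ and the virtual
crossings $\tau_i$, where $1\le i<n$. We read words from right to left, like
composites of maps. Positions are numbered so that the understrand of
$\sigma_i$ enters in position $i$. The braid-like forms of moves III, v and
vIII are
\begin{equation}\label{eq:moves}
\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2,\qquad
\tau_1\tau_2\sigma_1\leftrightarrow\sigma_2\tau_1\tau_2,\qquad
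\tau_1\tau_2\tau_1\leftrightarrow\tau_2\tau_1\tau_2.
\end{equation}
Every oriented virtual link is the closure of a virtual braid \cite{Ka}. Hence
two link invariants are equal as soon as they agree on closed braid diagrams.

\section{\large \textbf{Virtual pairs and their twists}}

For a map $U:X^2\to X^2$, let $U_i:X^n\to X^n$ apply $U$ to entries $i$ and
$i+1$. Let $P(x,y)=(y,x)$. The set $X$ need not be finite unless we say so.

\begin{definition}
A \textit{biquandle} is a set $X$ with a bijection $R(x,y)=(y_x,x^y)$ of $X^2$
such that $R_1R_2R_1=R_2R_1R_2$, all the maps $y\mapsto y_x$ and
$x\mapsto x^y$ are bijections, and the fixed points of $R$ form the graph of a
bijection $X\to X$. A \textit{virtual pair} \cite{FG} is a set $X$ with two
biquandle structures $R$ and $V$ such that
\[V^2=\mathrm{Id}\qquad\text{and}\qquad V_1V_2R_1=R_2V_1V_2.\]
We write $V(x,y)=(\lambda_xy,\rho_yx)$, and we let $\Gamma$ be the group of
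permutations generated by the $\lambda_x$.
\end{definition}

A virtual biquandle $(X,R,S)$ is the virtual pair with
$V(x,y)=(S^{-1}y,Sx)$. In that case $\lambda_x=S^{-1}$ for all $x$, and
$\Gamma=\langle S\rangle$. Ordinary biquandles are the case $V=P$.

A \textit{coloring} labels the semiarcs of a diagram, cut at crossings of both
kinds, by elements of $X$. The outbound pair of colors must be obtained from
the inbound pair by $R$, $R^{-1}$ or $V$ at a positive, negative or virtual
crossing respectively. A braid word $\beta$ therefore acts on $X^n$, and the
colorings of its closure are the fixed points of this action.

\begin{definition}
For a virtual pair $(X,R,V)$, define bijections of $X^n$ by
\[J_n(x_1,\dots,x_n)=(x_1,\ \lambda_{x_1}x_2,\ \dots,\
\lambda_{x_1}\cdots\lambda_{x_{n-1}}x_n),\]
and put $J=J_2$. The \textit{twist} of the pair is $\tX=(X,\tR)$, where
$\tR=JRJ^{-1}$.
\end{definition}

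For a virtual biquandle this is the twisted biquandle of \cite{Ni,ES}.

\begin{lemma}\label{lem:basic}
In any virtual pair,
\begin{enumerate}
\item[(a)] $\lambda_x\lambda_y=\lambda_{x'}\lambda_{y'}$ whenever $(x',y')$ is
$R(x,y)$ or $V(x,y)$;
\item[(b)] $JV=PJ$;
\item[(c)] $g\times g$ commutes with $\tR$ for every $g\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first entry of $V_1V_2(x,y,z)$ is $\lambda_x\lambda_yz$. So (a) follows
from $V_1V_2U_1=U_2V_1V_2$, which holds for $U=R$ and for $U=V$. Since
$V^2=\mathrm{Id}$ we have $\lambda_{\lambda_xy}(\rho_yx)=x$, which is (b).

Let $\Lambda_z(x,y)=(\lambda_zx,\lambda_{\rho_xz}y)$ be the first two entries
of $V_2V_1(z,x,y)$. The mixed relation can be rewritten as
$V_2V_1R_2=R_1V_2V_1$, so $\Lambda_z$ commutes with $R$. By (a),
\[J\Lambda_z(x,y)=(\lambda_zx,\lambda_{\lambda_zx}\lambda_{\rho_xz}y)
=(\lambda_z\times\lambda_z)J(x,y),\]
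and (c) follows.
\end{proof}

Let $\nu:X\to X$ be the bijection whose graph is the fixed set of $V$. Thus
$\nu(x)=\lambda_x^{-1}x$.

\begin{theorem}\label{thm:twist}
The twist $\tX$ of a virtual pair is a biquandle, and
\[J_nR_i=\tR_iJ_n,\qquad J_nV_i=P_iJ_n.\]
Consequently $J_n$ carries the $X$-colorings of a closed virtual braid
bijectively onto its ordinary $\tX$-colorings.
\end{theorem}

\begin{proof}
Entries $i$ and $i+1$ of $J_n\bx$ form the pair $(g\times g)J(x_i,x_{i+1})$,
where $g=\lambda_{x_1}\cdots\lambda_{x_{i-1}}$. Applying $R_i$ or $V_i$ to
$\bx$ changes this pair by $\tR$ or $P$, by lemma \ref{lem:basic}(b,c). It
does not change the other entries of $J_n\bx$, by lemma \ref{lem:basic}(a).
This proves the two formulas, and with them the braid relation for $\tR$.

Since $J$ preserves first entries, the first entry of $\tR(a,b)$ is a
bijective function of $b$, and each $a$ is the first entry of exactly one fixed
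point of $\tR$. Put $J'(x,y)=(\rho_yx,y)$ and $R'=J'RJ'^{-1}$. Since $J'$
preserves second entries, $R'$ has the two corresponding properties with the
entries interchanged. It is therefore enough to show that
$\tR(\nu\times\nu)=(\nu\times\nu)R'$.

Given $(x,y)$, let
$g=\lambda_x\lambda_y=\lambda_{\lambda_xy}\lambda_{\rho_yx}$. Then
$g\nu(y)=\lambda_xy$ and $g\nu(\rho_yx)=\lambda_{\lambda_xy}(\rho_yx)=x$, so
$J(x,y)=(g\nu\times g\nu)J'(x,y)$. The pair $R(x,y)$ has the same $g$. Hence
\[(g\nu\times g\nu)R'J'(x,y)=JR(x,y)=\tR J(x,y)
=(g\times g)\tR(\nu\times\nu)J'(x,y),\]
and we cancel $g\times g$.
\end{proof}

\section{\large \textbf{Yang-Baxter cohomology and cocycle pairs}}

We first recall the homology of a biquandle $(X,R)$ from \cite{CES}, in
normalized form; see also \cite{LV}. Moving the $i$th entry of $\bx\in X^n$ to
the front or to the back defines $u_i(\bx)\in X$ and two $(n-1)$-tuples:
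\[R_1R_2\cdots R_{i-1}(\bx)=(u_i(\bx),\partial^1_i\bx),\qquad
R_{n-1}\cdots R_{i+1}R_i(\bx)=(\partial^0_i\bx,*).\]
A tuple is \textit{degenerate} if it is fixed by some $R_i$. The group
$C_n(X,R)$ is the free abelian group on $X^n$ modulo degenerate tuples, and
$\partial=\sum_i(-1)^{i-1}(\partial^1_i-\partial^0_i)$. In particular
$\partial(x)=0$ and $\partial(x,y)=(x)+(y)-(y_x)-(x^y)$.

Now let $(X,R,V)$ be a virtual pair, $A$ an abelian group, and
$\phi,w:X^2\to A$. In a colored diagram, give weight $\phi(x,y)$ to a positive
crossing with inbound colors $(x,y)$, weight $-\phi(x,y)$ to a negative
crossing with outbound colors $(x,y)$, and weight $w(x,y)$ to a virtual
crossing with inbound colors $(x,y)$. The total is the \textit{Boltzmann
weight}. For a braid word $\beta$ with input $\bx$ we denote it by
$BW_{\phi,w}(\beta,\bx)$.

\begin{definition}
We call $\xi=(\phi,w)$ a \textit{cocycle pair} if
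\begin{enumerate}
\item[(P1)] $\phi$ vanishes at the fixed points of $R$, $w$ vanishes at the
fixed points of $V$, and $w\circ V=-w$;
\item[(P2)] the two sides of each move in (\ref{eq:moves}) have the same weight
for every input $\bx\in X^3$.
\end{enumerate}
\end{definition}

These conditions express the invariance of the weight under moves I, vI, vII
and (\ref{eq:moves}). Move II is built into the rule for negative crossings,
and the remaining orientations of the three-strand moves follow using moves II
and vII \cite{CN,FG}. So cocycle pairs are the general counting rules which are
preserved locally by every move. For finite $X$, the multiset $\Phi_\xi(L)$ of
the weights of all colorings is an invariant of the virtual link $L$.

The invariants of \cite{CN} are the case of a virtual biquandle with $A=\Q$ and
\begin{equation}\label{eq:w}
w(x,y)=v(x,y)-v(S^{-1}y,Sx).
\end{equation}
The three parts of (P2) then say that $\phi$ is a Yang-Baxter cocycle, that
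$\phi$ and $v$ are compatible, and that $v$ is an $S$-cocycle. The two-variable
invariant of a strongly compatible pair is obtained by taking $A=\Q^2$.

The \textit{ordinary} invariant $\Phi_\psi$ of a 2-cocycle $\psi$ of a
biquandle is the case $V=P$, $w=0$. The signed sum of the pairs of colors at
the classical crossings of an ordinarily colored diagram is a 2-cycle, whose
homology class is preserved by all moves.

\begin{definition}
For a finite virtual pair $X$, let $\Psi(L)$ be the multiset of the classes in
$H_2(\tX)$ of the ordinary $\tX$-colorings of $L$.
\end{definition}

\section{\large \textbf{Virtual biquandle homology}}

Fix a virtual pair $(X,R,V)$. From now on $C_n$ means $C_n(\tX)$, and
$\partial$, $\partial_i^\epsilon$, $u_i$ refer to $\tR$. We write
$(a',b')=\tR(a,b)$. Let
\[M=H_1(\tX)=\langle X\mid a+b=a'+b'\rangle,\]
an abelian group whose group ring $\Z[M]$ has basis $t^m$, $m\in M$.

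Let $E$ be the free graded-commutative ring on the nondegenerate tuples of
$\tX$ of positive length, graded by length. Thus tuples of even length are
central, and tuples of odd length anticommute and have square zero. Degenerate
tuples are read as $0$ and the empty tuple as $1$. One should picture a product
of tuples as a family of strands which cross classically within each tuple and
virtually between tuples. The construction is modeled on the infinite
symmetric product of Dold and Thom \cite{DT}, though we do not use their theorem.

\begin{definition}
Let $K=\Z[M]\otimes E$. Let $d$ be the $\Z[M]$-linear graded derivation of $K$
given on tuples by
\[d\ba=\sum_{i=1}^n(-1)^{i-1}
\left(t^{u_i(\ba)}\partial^1_i\ba-\partial^0_i\ba\right).\]
\end{definition}

In low degrees we have $d(a)=t^a-1$ and
\begin{equation}\label{eq:d2}
\begin{split}
d(a,b)&=(a)+t^a(b)-(a')-t^{a'}(b'),\\
d\big((a)(b)\big)&=(a)+t^a(b)-(b)-t^b(a).
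\end{split}
\end{equation}

\begin{lemma}
The map $d$ is well defined, and $d^2=0$.
\end{lemma}

\begin{proof}
On the free $\Z[M]$-module on all tuples, put $F^0_i\ba=\partial^0_i\ba$ and
$F_i^1\ba=t^{u_i(\ba)}\partial^1_i\ba$. We claim that
$F_i^\epsilon F_j^\eta=F_{j-1}^\eta F_i^\epsilon$ for $i<j$. If
$\epsilon\ne\eta$, the two sides use the same positive braid. If
$\epsilon=\eta$, the braids differ by one final crossing of the two deleted
strands, which does not alter the sum of their colors in $M$. These are the
cubical identities, so $d^2=0$ on this module.

If $\tR_i\ba=\ba$, then $F_i^\epsilon\ba=F_{i+1}^\epsilon\ba$, and these terms
cancel in $d\ba$. The other terms are degenerate, because by the braid relation
a strand moved across a fixed pair leaves a fixed pair. So $d$ is defined
modulo degenerate tuples. It extends to a derivation of $K$, since
$(de)e-e(de)=0$ for $e$ of odd degree. Finally, $d^2$ is a derivation which
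vanishes on generators.
\end{proof}

Let $G$ be the group generated by $X$ with a relation $xy=x'y'$ whenever
$(x',y')$ is $R(x,y)$ or $V(x,y)$. By lemma \ref{lem:basic}, the map
$x\mapsto\lambda_x$ extends to a surjection $G\to\Gamma$,
$g\mapsto\lambda_g$. Thus $G$ acts on $\tX$, and so on $C_*$, $M$ and $E$.

The assignment $x\mapsto(x,\lambda_x)\in M\rtimes\Gamma$ respects the relations
of $G$, because the sum in $M$ of the entries of $J(x,y)$ is preserved by $\tR$
and $P$. We obtain a map $\pi:G\to M$ with
\[\pi(x)=x,\qquad \pi(gh)=\pi(g)+\lambda_g\pi(h).\]
The next lemma extends the bijective cocycle of \cite{ESS}, which is the case
$R=V$.

\begin{lemma}\label{lem:pi}
The map $\pi$ is bijective.
\end{lemma}

\begin{proof}
For $a\in X$ define $r_a:G\to G$ by $r_a(g)=gx$, where $x=\lambda_g^{-1}a$.
Given $h$, the equation $r_a(g)=h$ is equivalent to $g=hx^{-1}$ with
$\nu(x)=\lambda_h^{-1}a$. So $r_a$ is bijective.

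We have $r_br_a(g)=gxy$, where $J(x,y)=(\lambda_g^{-1}a,\lambda_g^{-1}b)$.
Applying $P$ or $\tR$ to $(a,b)$ applies $V$ or $R$ to $(x,y)$, and leaves
$gxy$ unchanged. Hence the $r_a$ define an action $m\mapsto r_m$ of $M$ on the
set $G$. It is transitive, since $g$ and $gx$ always lie in the same orbit.
Moreover $\pi(r_ag)=\pi(g)+a$. Thus $m\mapsto r_m(1)$ is a surjection with left
inverse $\pi$.
\end{proof}

Let $G$ act on $K$ by
\[g*(t^me)=t^{\pi(g)+\lambda_gm}\,\lambda_ge\qquad(e\in E).\]
This is an automorphism of the differential graded ring $K$ followed by
multiplication by $t^{\pi(g)}$, so it commutes with $d$. By lemma
\ref{lem:pi}, $K=\bigoplus_{g\in G}g*E$ is a complex of free $\Z[G]$-modules.

\begin{definition}
The \textit{virtual chain complex} of $(X,R,V)$ is the complex of coinvariants
$C^v_*=K_G$, with quotient map $q:K\to C^v_*$. Its homology and cohomology are
written $H^v_*(X)$ and $H_v^*(X;A)$.
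\end{definition}

The map $q$ identifies $E$ with $C^v_*$ as a graded group, and
\begin{equation}\label{eq:q}
q(t^{\pi(g)}e)=q(\lambda_g^{-1}e).
\end{equation}
In practice, then, one computes the boundary of $C^v_*$ by applying $d$ and
replacing each $t^ae$ by $\lambda_a^{-1}e$. A homomorphism $\xi:C_2^v\to A$
determines two functions
\begin{equation}\label{eq:pair}
\phi(x,y)=\xi q\big((x,\lambda_xy)\big),\qquad
w(x,y)=\xi q\big((x)(\lambda_xy)\big).
\end{equation}
Since $E_2=C_2\oplus\Lambda^2C_1$, theorem \ref{thm:twist} shows that this is a
bijection between 2-cochains and pairs satisfying (P1).

Next we attach a chain $\langle\beta,\ba\rangle\in K_2$ to a braid word $\beta$
and a tuple $\ba$. Run $\ba$ through $\beta$ using $\tR^{\pm1}$ and $P$, and add
the following terms, in which $m=b_1+\dots+b_{i-1}$:
\[\begin{array}{rl}
t^m(b_i,b_{i+1})&\text{for a letter $\sigma_i$ with input $\bb$,}\\
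-t^m(b_i,b_{i+1})&\text{for a letter $\sigma_i^{-1}$ with output $\bb$,}\\
t^m(b_i)(b_{i+1})&\text{for a letter $\tau_i$ with input $\bb$.}
\end{array}\]

\begin{lemma}\label{lem:chain}
For every 2-cochain $\xi=(\phi,w)$ we have
$\xi q\langle\beta,J_n\bx\rangle=BW_{\phi,w}(\beta,\bx)$. If $\bx$ is a coloring
of the closure of $\beta$, then $\langle\beta,J_n\bx\rangle$ is a cycle of $K$.
\end{lemma}

\begin{proof}
By theorem \ref{thm:twist}, the tuple $\bb$ at any level is $J_n\by$, where
$\by$ is the $X$-coloring at that level. For $g=y_1\cdots y_{i-1}$ we have
$\pi(g)=b_1+\dots+b_{i-1}$ and
$(b_i,b_{i+1})=\lambda_gJ(y_i,y_{i+1})$. The first claim now follows from
(\ref{eq:q}) and (\ref{eq:pair}).

Put $\gamma(\bb)=\sum_it^{b_1+\dots+b_{i-1}}(b_i)$. By (\ref{eq:d2}), the
boundary of the term of each letter is $\gamma$ of its input minus $\gamma$ of
its output. For a coloring of the closure, these differences add up to zero.
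\end{proof}

\begin{theorem}\label{thm:unify}
Let $(X,R,V)$ be a virtual pair and $A$ an abelian group.
\begin{enumerate}
\item[(a)] The 2-cocycles of $C^v_*$ with values in $A$ are exactly the cocycle
pairs, and Boltzmann weights of colored links depend only on the class in
$H^2_v(X;A)$.
\item[(b)] Writing $\ba=J_n\bx$, the maps $\bx\mapsto q(\ba)$ and
$\bx\mapsto q\big((a_1)\cdots(a_n)\big)$ are chain maps
$C_*(X,R)\to C_*^v$ and $C_*(X,V)\to C^v_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The group $E_3$ is spanned by the elements $(a,b,c)$, $(a,b)(c)$ and
$(a)(b)(c)$. Put $\ba=(a,b,c)$. In $d\ba$, the terms
$F_1^1\ba$, $F_2^0\ba$, $F_3^1\ba$ have sign $+$, and they are the terms of the
successive letters of $\sigma_2\sigma_1\sigma_2$. The terms $F_3^0\ba$,
$F_2^1\ba$, $F_1^0\ba$ have sign $-$, and they are those of
$\sigma_1\sigma_2\sigma_1$. Thus
\[d(a,b,c)=\langle\sigma_2\sigma_1\sigma_2,\ba\rangle
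-\langle\sigma_1\sigma_2\sigma_1,\ba\rangle.\]
The Leibniz rule gives
\begin{align*}
d\big((a,b)(c)\big)&=\big[t^a(b)(c)+(a)(c)+t^c(a,b)\big]
-\big[(a,b)+t^{a'}(b')(c)+(a')(c)\big]\\
&=\langle\sigma_2\tau_1\tau_2,\ba\rangle-\langle\tau_1\tau_2\sigma_1,\ba\rangle,\\
d\big((a)(b)(c)\big)&=\big[t^a(b)(c)+(a)(c)+t^c(a)(b)\big]
-\big[(a)(b)+t^b(a)(c)+(b)(c)\big]\\
&=\langle\tau_2\tau_1\tau_2,\ba\rangle-\langle\tau_1\tau_2\tau_1,\ba\rangle.
\end{align*}
By lemma \ref{lem:chain}, the cocycle condition is therefore (P2). The same
lemma shows that the weight of a colored closed braid is the value of $\xi$ on
a cycle.

(b) The map $J_n$ turns the moves defining the faces for $R$ or $V$ into the
same moves for $\tR$ or $P$, and it sends degenerate tuples to tuples whose
images are zero. It commutes with deleting the last entry. For the first entry
we have $J_n(x,\by)=(x,\lambda_xJ_{n-1}\by)$ and $q(t^x\lambda_xe)=q(e)$. So
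the faces correspond term by term.
\end{proof}

For a virtual biquandle, the $S$-complex of \cite{CN} is, up to the sign of its
boundary, a subcomplex of the unnormalized Yang-Baxter complex of $V$, as
observed in \cite{Ch}. Hence both complexes of \cite{CN} map to $C^v_*$. By (b),
the coboundary of $f:X\to A$ is the pair formed by its Yang-Baxter coboundaries
for $R$ and for $V$. This explains why coboundaries in \cite{CN} were seen to
cancel when they come from the same function.

\section{\large \textbf{Reduction to ordinary cocycle invariants}}

Setting every $t^m$ equal to $1$ turns $d$ into the derivation of $E$ which
extends $\partial$. This derivation preserves the number of factors in a
product of tuples. If we also discard all products with two or more factors,
we obtain a surjective chain map
\[p:K\to C_*(\tX),\qquad p(g*k)=\lambda_gp(k).\]
For a coloring $\bx$ of the closure of $\beta$, the chain
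$p\langle\beta,J_n\bx\rangle$ is the usual cycle of the $\tX$-coloring
$J_n\bx$.

\begin{proposition}\label{prop:key}
We have $H_0(K)=\Z$ and $H_1(K)=0$, and $p_*:H_2(K)\to H_2(\tX)$ is an
isomorphism.
\end{proposition}

\begin{proof}
The first claim follows from $d(a)=t^a-1$. Let $F=C_1$ and $B=\partial C_2$.
Both are free abelian, and $M=F/B$. The 1-tuples generate a subcomplex
$K'=\Z[M]\otimes\Lambda^*F$ of $K$.

The Koszul complex $\Z[F]\otimes\Lambda^*F$, with $d(a)=t^a-1$, is a
multiplicative free resolution of $\Z$ over $\Z[F]$, and hence over $\Z[B]$.
Its complex of $B$-coinvariants is $K'$. So $H_*(K')$ is the homology of the
group $B$ with its Pontryagin product, which is the exterior algebra
$\Lambda^*B$ \cite[V.5, V.6]{Br}. The isomorphism $H_1(K')\cong B\subset F$ is
obtained by setting $t^m=1$.

The quotient $K/K'$ vanishes below degree $2$, where it is
$\Z[M]\otimes C_2$. Modulo $K'$ we have $d\big((a,b)(c)\big)=(t^c-1)(a,b)$. It
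follows that $p$ identifies $H_2(K/K')$ with $C_2/\partial C_3$. The long exact
sequence of the pair becomes
\[H_2(K')\longrightarrow H_2(K)\xrightarrow{\ p\ }C_2/\partial C_3
\xrightarrow{\ \partial\ }B\longrightarrow H_1(K)\longrightarrow0.\]
Here $\partial$ is onto, with kernel $H_2(\tX)$. So $H_1(K)=0$ and $p_*$ is
onto $H_2(\tX)$.

Finally, $H_2(K')=\Lambda^2B$ is spanned by products $z_1z_2$ of 1-cycles.
Since $H_1(K)=0$, we can write $z_1=dk$ in $K$, and then $z_1z_2=d(kz_2)$. Thus
the first map in the sequence is zero, and $p_*$ is injective.
\end{proof}

We may now define
\[\theta=q_*p_*^{-1}:H_2(\tX)\to H_2^v(X).\]
It factors through the coinvariants $H_2(\tX)_\Gamma$.

\begin{theorem}\label{thm:main}
Let $(X,R,V)$ be a virtual pair and $A$ an abelian group.
\begin{enumerate}
\item[(a)] For every cocycle pair $\xi$ with values in $A$, there is an
ordinary 2-cocycle $\psi:C_2(\tX)\to A$ such that
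\[BW_\xi(\beta,\bx)=BW_\psi(\beta,J_n\bx)\]
for every coloring $\bx$ of every closed virtual braid. For finite $X$ and
every virtual link $L$, we have $\Phi_\xi(L)=\Phi_\psi(L)$, and this is the
image of $\Psi(L)$ under $\xi\theta$.
\item[(b)] Two cocycle pairs $\xi,\xi'$ give equal weights to all colored
diagrams if and only if $\xi\theta=\xi'\theta$.
\item[(c)] There is an exact sequence
\[H_3^v(X)\to H_3(G)\to H_2(\tX)_\Gamma\xrightarrow{\ \theta\ }H^v_2(X)
\to H_2(G)\to0.\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By lemma \ref{lem:chain}, $k=\langle\beta,J_n\bx\rangle$ is a cycle, and
\begin{equation}\label{eq:factor}
BW_\xi(\beta,\bx)=\xi(qk)=\xi\theta[pk].
\end{equation}
Since $\partial C_2$ is free, the cycles $Z_2$ form a direct summand of $C_2$.
So the composite of $Z_2\to H_2(\tX)$ with $\xi\theta$ extends to a
homomorphism $\psi$ on $C_2$. It kills boundaries, so it is a cocycle, and
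$\psi(pk)=\xi\theta[pk]$. The statement about links follows from theorem
\ref{thm:twist}.

(b) By (\ref{eq:factor}), it suffices to realize every class in $H_2(\tX)$ by a
colored diagram. We use the standard construction (compare \cite{CKS}). Write a
cycle as a signed sum of pairs and draw one colored crossing for each term. The
cycle condition says that each color appears on equally many inbound and
outbound ends. Join these ends by arcs, declaring all new crossings virtual,
and then move the diagram into closed braid form.

(c) Since $K$ is a nonnegative complex of free $\Z[G]$-modules, there is a
spectral sequence $H_i(G;H_j(K))\Rightarrow H_{i+j}(K_G)$ \cite[VII.5]{Br}. By
proposition \ref{prop:key}, its row $j=0$ is $H_*(G)$, its row $j=1$ vanishes,
and its $(0,2)$ term is $H_2(\tX)_\Gamma$, with edge map $\theta$. The
sequence in (c) is its exact sequence of low-degree terms.
\end{proof}

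For virtual biquandles, the setting of \cite{CN}, we can prove a converse and
show that $\theta$ loses nothing beyond the action of $S$.

\begin{theorem}\label{thm:S}
Let $(X,R,S)$ be a virtual biquandle. Let $\psi$ be a 2-cocycle of $\tX$ whose
class in $H^2(\tX;A)$ is fixed by $S$, say
$\psi(a,b)-\psi(S^{-1}a,S^{-1}b)=f(\partial(a,b))$. Then
\[\phi(x,y)=\psi(x,S^{-1}y)+f(y)-f(x^y),\qquad w(x,y)=f(y)-f(Sx)\]
is a cocycle pair with the same Boltzmann weights as $\psi$. Moreover,
\[0\to H_2(\tX)/(1-S)H_2(\tX)\xrightarrow{\ \theta\ }H_2^v(X)\to H_2(G)\to0\]
is exact. For finite $X$, two links have the same invariants $\Phi_\xi$ for all
$A$ and all $\xi$ if and only if their multisets $\Psi$ agree modulo
$(1-S)H_2(\tX)$.
\end{theorem}

\begin{proof}
Define $f_j:X\to A$ for all $j\in\Z$ by $f_0=0$ and
$f_{j+1}(S^{-1}a)=f_j(a)+f(a)$. Let $m\mapsto|m|$ be the homomorphism $M\to\Z$
sending every generator to $1$, and define $h:K_1\to A$ by
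$h(t^m(a))=f_{|m|}(a)$. For $x\in X$ and $k\in K_1$, the recursion gives
\[h(x*k)-h(k)=f(pk).\]
Hence the cocycle $\psi p+hd$ of $K$ changes, when $k\in K_2$ is replaced by
$x*k$, by
\[\psi(S^{-1}pk)-\psi(pk)+f(\partial pk)=0.\]
It therefore equals $\xi q$ for a cocycle $\xi$ of $C^v_*$, and $\xi\theta$ is
evaluation of $\psi$. By (\ref{eq:d2}), its values on $(a,b)$ and $(a)(b)$ are
$\psi(a,b)+f(Sb)-f(Sb')$ and $f(Sb)-f(Sa)$. Substituting $(a,b)=(x,S^{-1}y)$
gives the stated formulas.

Let $z$ be a nonzero element of $H_2(\tX)/(1-S)H_2(\tX)$, and choose a
homomorphism $\chi$ from this group to $\Q/\Z$ with $\chi(z)\ne0$. Since
$H^2(\tX;\Q/\Z)=\mathrm{Hom}(H_2(\tX),\Q/\Z)$, we may regard $\chi$ as a
cohomology class fixed by $S$. By the first part, $\chi=\xi\theta$ for some
$\xi$, so $\theta z\ne0$. Exactness now follows from theorem \ref{thm:main}(c).

In the last statement, sufficiency follows from theorem \ref{thm:main}(a). For
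necessity, take for $\xi$ the quotient map from $C^v_2$ to $C_2^v$ modulo
boundaries, which is injective on $H_2^v(X)$.
\end{proof}

The cocycle $\psi$ in theorem \ref{thm:main} was obtained by choosing a
splitting. With rational coefficients there is a canonical choice.

For finite $X$, let $N$ be the kernel of $G\to\Gamma$. On $N$ the map $\pi$ is
a homomorphism, and $n\in N$ acts on $K$ as multiplication by $t^{\pi(n)}$. Put
$M'=\pi(N)$. Since $\pi(ng)=\pi(n)+\pi(g)$, the map $\pi$ induces a bijection
$\Gamma\to M/M'$. We will also use that
\begin{equation}\label{eq:triv}
(t^a-1)z=d\big((a)z\big)\quad\text{for every cycle }z,
\end{equation}
both in $K$ and in its quotient ring $K_N=\Z[M/M']\otimes E$.

\begin{theorem}\label{thm:rat}
Let $X$ be a finite virtual pair and $A$ a rational vector space. For a cocycle
pair $\xi=(\phi,w)$, put
\[\psi(a,b)=\frac1{|\Gamma|}\sum_{g\in\Gamma}
\left(\phi-\tfrac12w+\tfrac12\,w\circ R\right)\big(J^{-1}(ga,gb)\big).\]
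Then $\psi$ is a $\Gamma$-invariant 2-cocycle of $\tX$ with the same Boltzmann
weights as $\xi$. Conversely, every $\Gamma$-invariant 2-cocycle $\psi$ of
$\tX$ gives a cocycle pair $(\psi\circ J,0)$ with the same weights as $\psi$.
\end{theorem}

\begin{proof}
The cocycle $\xi q$ is unchanged by multiplication by $t^m$ for $m\in M'$, so we
may define a cocycle of $K$ by
\[\bar\xi(k)=\frac1{|\Gamma|}\sum_{m\in M/M'}\xi q(t^mk).\]
By (\ref{eq:triv}) it agrees with $\xi q$ on cycles. By (\ref{eq:q}), its
values on $t^m(a,b)$ and $t^m(a)(b)$ are $\bar\phi(a,b)$ and $\bar w(a,b)$,
where $\bar\phi$ and $\bar w$ are the averages of $\phi J^{-1}$ and $wJ^{-1}$
over $\Gamma$. Evaluating $\bar\xi$ on $d\big((a,b)(c)\big)$ gives
\[\bar w(a,c)+\bar w(b,c)=\bar w(a',c)+\bar w(b',c).\]
Thus $\bar w$ extends to an alternating bilinear form on $M$.

Define $h(t^m(a))=\frac12\bar w(m,a)$. From (\ref{eq:d2}) and bilinearity,
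\[hd\big(t^m(a)(b)\big)=\bar w(a,b),\qquad
hd\big(t^m(a,b)\big)=\tfrac12\bar w(a,b)-\tfrac12\bar w(a',b').\]
Therefore $\bar\xi-hd=\psi p$. Since $p$ is a surjective chain map, $\psi$ is a
cocycle. Since $\psi p$ and $\xi q$ agree on cycles, the weights agree. The
invariance of $\psi$ under $\Gamma$ is clear from its formula.

Conversely, if $\psi$ is $\Gamma$-invariant then $\psi p$ is $G$-invariant. It
descends to a cocycle of $C^v_*$, which by (\ref{eq:pair}) is $(\psi\circ J,0)$.
\end{proof}

\begin{corollary}\label{cor:CN}
Let $(\phi,v)$ be a compatible pair in the sense of \cite{CN} for a finite
virtual biquandle in which $S$ has order $r$, and let $w$ be as in
(\ref{eq:w}). Then
\[\phi^*(x,y)=\frac1r\sum_{j=0}^{r-1}
\left(\phi-\tfrac12w+\tfrac12\,w\circ R\right)(S^jx,S^jy)\]
is a reduced Yang-Baxter cocycle, strongly compatible with the zero
$S$-cocycle, and $(\phi^*,0)$ gives every colored diagram the same weight as
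$(\phi,v)$.
\end{corollary}

\begin{proof}
Here $J$ commutes with $S\times S$, so $\phi^*=\psi\circ J$ in theorem
\ref{thm:rat}.
\end{proof}

Averaging also determines the new homology rationally in every degree.

\begin{theorem}\label{thm:allrat}
For a finite virtual pair,
\[H^v_*(X;\Q)\cong
\mathrm{Sym}\Big(\bigoplus_{n\ge1}H_n(\tX;\Q)\Big)_\Gamma\]
as graded vector spaces, where $\mathrm{Sym}$ denotes the free
graded-commutative algebra.
\end{theorem}

\begin{proof}
Tensor all complexes with $\Q$, so that taking coinvariants under a finite
group commutes with homology. The group $M/M'$ acts on $K_N$ by multiplication,
with coinvariants $(E,\partial)$. By (\ref{eq:triv}) it acts trivially on
homology. Hence $K_N\to(E,\partial)$ is a quasi-isomorphism, and it is
$\Gamma$-equivariant. As $C^v_*=(K_N)_\Gamma$, we get
$H_*^v(X;\Q)\cong H_*(E,\partial)_\Gamma$. Finally, $E$ is the sum over $j\ge 0$
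of the coinvariants of $(C_{\ge1})^{\otimes j}$ under the symmetric group, and
the K\"unneth theorem computes its homology.
\end{proof}

We finish with the noncommutative invariants of \cite{FG}. Let $H$ be a group
and $f,g:X^2\to H$. The equations which define a \textit{noncommutative
2-cocycle pair} there say, strand by strand, that
\begin{align*}
\hat R\big((x,h),(y,k)\big)&=\big((y_x,k),(x^y,hf(x,y))\big),\\
\hat V\big((x,h),(y,k)\big)&=\big((\lambda_xy,kg(x,y)),(\rho_yx,hg(x,y))\big)
\end{align*}
make $X\times H$ a virtual pair. The invariant assigns to each component of a
colored link its \textit{monodromy}: the conjugacy class of the element by
which the $H$-coordinate is multiplied during one trip around the component.

\begin{theorem}\label{thm:nc}
For $(a,b)=J(x,y)$, the formula
\[\big((a,h),(b,k)\big)\longmapsto
\big((a',k\,g(x,y)^{-1}),\ (b',h\,f(x,y)\,g(y_x,x^y))\big)\]
defines a biquandle on $X\times H$ lying over $\tX$. Its monodromies along
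ordinary $\tX$-colorings, to which virtual crossings contribute nothing, are
the monodromies of $(f,g)$ along the corresponding $X$-colorings.
\end{theorem}

\begin{proof}
For the pair $(X\times H,\hat R,\hat V)$ we have
$\hat J((x,h),(y,k))=((x,h),(\lambda_xy,kg(x,y)))$. The displayed map is
$\hat J\hat R\hat J^{-1}$, so it is a biquandle by theorem \ref{thm:twist}. The
map $\hat J_n$ lies over $J_n$ and multiplies the $i$th $H$-coordinate on the
right by an element $\kappa_i$ depending only on $\bx$.

Let $\bx$ color the closure of $\beta$, and suppose that the component through
position $i$ passes through the braid $\ell$ times. Over $\bx$, the action of
$\beta^\ell$ multiplies the $i$th $H$-coordinate on the right by a
representative $\mu$ of the monodromy. By theorem \ref{thm:twist}, the twisted
action over $J_n\bx$ multiplies it by $\kappa_i^{-1}\mu\kappa_i$.
\end{proof}

\section{\large \textbf{Examples}}

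\begin{example}
The following virtual pair from \cite{FG} is not a virtual biquandle. Let
$X=\Z_4$ and $R(x,y)=(-y,x+2y)$. Let $V(x,y)=(y+2,x+2)$ if $x$ and $y$ are both
even, and $V(x,y)=(y,x)$ otherwise. Then $\lambda_x$ is the transposition
$(0\,2)$ for even $x$ and the identity for odd $x$. The twist is
\[\tR(a,b)=\begin{cases}(b+2,a+2)&a,b\text{ even},\\
(-b,a+2b)&\text{otherwise.}\end{cases}\]
Every invariant $\Phi_\xi$ of this pair is an ordinary cocycle invariant of
this four-element biquandle.
\end{example}

\begin{example}
The last example of \cite{CN} uses the quandle $\Z_6=\{1,\dots,6\}$ with
$x^y=2y-x$ and $S=(26)(35)$, together with a weakly compatible pair. In terms
of characteristic functions, that pair is $\phi(x,y)=\chi_2(x)-\chi_2(x^y)$ and
\[v=-\chi_{14}-2\chi_{16}+2\chi_{22}+2\chi_{23}+\chi_{24}+2\chi_{25}
-\chi_{34}+\chi_{42}+\chi_{43}.\]
Let $\varepsilon(x)\in\{0,1\}$ be the parity of $x$. Computing $w$ from
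(\ref{eq:w}), one finds
$\frac12\big(w(x,y)+w(Sx,Sy)\big)=\varepsilon(y)-\varepsilon(x)$. So corollary
\ref{cor:CN} gives
\[\phi^*(x,y)=\varepsilon(x)-\varepsilon(y)+f(x)-f(x^y),\qquad
f=\tfrac12(\chi_2+\chi_6).\]
Since $f$ is $S$-invariant, the terms in $f$ form a coboundary in the virtual
complex. Parity is constant along each component. Thus the weight of a coloring
is the signed number of crossings where an odd component passes under an even
one, minus the signed number where it passes over. In particular, this
invariant is just the coloring count on every virtual knot.

The colorings of the virtual Hopf link, the closure of $\tau_1\sigma_1$, are
the pairs $(x,y)$ with $y\in\{1,4\}$. Writing $T^j$ for a coloring of weight
$j$, we recover the value $3T^{-1}+6+3T$ found in \cite{CN}.
\end{example}

\begin{example}\label{ex:strict}
We show that $\Psi$ can be strictly stronger than all the invariants
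$\Phi_\xi$ of a virtual biquandle taken together. Let
$X=\Z_5[\zeta]/(\zeta^2-\zeta+1)$, the field with $25$ elements, and put
\[y_x=3y,\qquad x^y=2\zeta x+(1-\zeta)y,\qquad Sx=2x.\]
This is an Alexander biquandle with an automorphism. Its twist is the Alexander
quandle $\tR(a,b)=(b,a\triangleright b)$, where
$a\triangleright b=\zeta a+(1-\zeta)b$.

Since $1-\zeta$ is invertible, a theorem of Clauwens \cite{Cl} identifies
$H_2(\tX)$ with $X\otimes_\Z X$ modulo the relations
$x\otimes y=y\otimes\zeta x$. These give
$1\otimes1=1\otimes\zeta=\zeta\otimes\zeta$ and $\zeta\otimes1=0$. So
$H_2(\tX)$ has at most five elements.

Let $\psi(a,b)=\det(a,b)\in\Z_5$, computed in the basis $1,\zeta$.
Multiplication by $\zeta$ has determinant $1$. It follows that both sides of the
cocycle equation
\[\psi(a,b)+\psi(a\triangleright b,c)
=\psi(a,c)+\psi(a\triangleright c,b\triangleright c)\]
equal $\det(a-b,b)+\det(\zeta(a-b)+b,c)$. So $\psi$ is a 2-cocycle.

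If $a_{k+2}=a_k\triangleright a_{k+1}$, then successive differences are
multiplied by $-\zeta$, and hence $a_{k+3}=a_k$. Thus all $625$ pairs
$(a_0,a_1)$ color the closures of $\sigma_1^3$ and of $\sigma_1^{15}$. These
closures are the trefoil and the $(2,15)$ torus knot. Put $u=a_1-a_0=i+j\zeta$.
The weight on the trefoil is
\[\det(a_0,a_1)+\det(a_1,a_2)+\det(a_2,a_0)=-\det(u,\zeta u)=-(i^2+ij+j^2).\]
This is minus the norm of $u$, which takes each nonzero value six times. The
weight on the other knot is five times as large, hence zero. So
\[\Phi_\psi(3_1)=25+150(T+T^2+T^3+T^4),\qquad \Phi_\psi(T_{2,15})=625,\]
and $\Psi$ distinguishes the two knots.

The computation also shows that $\psi$ induces an isomorphism
$H_2(\tX)\cong\Z_5$. Since $\psi(Sa,Sb)=4\psi(a,b)$, the map $1-S$ is invertible
on $H_2(\tX)$. By theorem \ref{thm:main}, every cocycle pair of $(X,R,S)$, with
any coefficients, gives weight zero to every colored link. In particular, each
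$\Phi_\xi$ takes the value $625$ on both knots.
\end{example}

\section{\large \textbf{Questions for future research}}

For a virtual biquandle, theorem \ref{thm:S} shows that the map
$H_3(G)\to H_2(\tX)_\Gamma$ is zero. For a general finite virtual pair, the
converse part of theorem \ref{thm:rat} shows only that its image is finite. Can
this map be nonzero?

Corollary \ref{cor:CN} divides by twice the order of $S$. With torsion
coefficients, the weights at virtual crossings can still be removed by passing
to $\tX$. For which virtual biquandles and coefficient groups can they be
removed while keeping the original coloring rule? What is the torsion of
$H^v_*(X)$ in higher degrees?

We have not treated the question in \cite{CN} about abstract surface knots. The
three kinds of generators of $C^v_3$ match the triple points at which three,
one or none of the double curves are classical, so $H^3_v(X;A)$ is a natural
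source of weights. Do the resulting state sums reduce to ordinary 3-cocycle
invariants of $\tX$?

\end{document}
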